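\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title[The Fong--Istr\u{a}\c{t}escu conjecture]
{An optimal counterexample to the Fong--Istr\u{a}\c{t}escu conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Fong and Istr\u{a}\c{t}escu \cite{FI} that a
bounded Hilbert space operator $T$ with real spectrum is self-adjoint if
$(\re T)^2\leq|T|^2$. The singular numbers of our example and of its
imaginary part are of order $n^{-1}$ and $n^{-2}$, and we prove that no
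counterexample has faster decay. We also determine all operator ideals and
all von Neumann algebras in which the conjecture holds.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mathcal H$ is a complex Hilbert space and
$\mathcal B(\mathcal H)$ is the algebra of its bounded operators. With
$T\in\mathcal B(\mathcal H)$ we associate the operators
\[
 |T|=(T^*T)^{1/2},\qquad
 \re T=\frac{T+T^*}{2},\qquad
 \im T=\frac{T-T^*}{2i},
\]
and the singular numbers $s_n(T)=\inf\{\|T-F\|:\rank F<n\}$, $n\geq1$.
The commutator $SR-RS$ is denoted by $[S,R]$.

In 1979, Fong and Istr\u{a}\c{t}escu \cite{FI} showed that the inequality
$|T|^2\leq(\re T)^2$ characterizes self-adjoint operators. They also
introduced the class (WN) of operators satisfying the reverse inequality
\begin{equation}\label{eq:WN}
 (\re T)^2\leq|T|^2,
\end{equation}
and conjectured that an operator of this class with real spectrum is
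self-adjoint. Since
\begin{equation}\label{eq:defect}
 |T|^2-(\re T)^2=(\im T)^2+\tfrac12[T^*,T],
\end{equation}
the class contains all hyponormal operators, and for these the conclusion
follows from Putnam's inequality \cite{P}. It also holds for matrices.
Indeed, \eqref{eq:WN} is invariant under real translations, so every
eigenspace belonging to a real eigenvalue reduces $T$.

The characterization in \cite{FI} was followed by related criteria of
Kittaneh \cite{K} and by the conjecture of Fong and Tsui \cite{FT} that
$|T|\leq|\re T|$ is already enough for self-adjointness. The latter was
recently proved by Aouichaoui, Kittaneh and Ma \cite{AKM} and extended by
Stankovi\'c \cite{S}. These two papers assume an upper bound on $|T|$ and
do not apply to \eqref{eq:WN}. The class (WN) was studied further by
Mecheri \cite{M1,M2}. The title of \cite{M2} announces a positive answer to
the conjecture of Fong and Istr\u{a}\c{t}escu. We have not been able to
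consult that note, but our first theorem shows that a positive answer
requires additional hypotheses, even for compact operators. We know of no
earlier counterexample.

\begin{theorem}\label{thm:example}
The operator $V$ on $L^2(0,1)$ defined by
\[
 (Vf)(x)=ix\int_x^1\frac{f(y)}{y}\,dy
\]
is compact and of class \textup{(WN)}, has spectrum $\{0\}$, and is not
self-adjoint. For every $n\geq1$,
\[
 s_n(V)=\frac1{\pi n},\qquad s_n(\im V)\leq\frac4{\pi^2n^2}.
\]
\end{theorem}

Our second theorem shows that both rates of decay are the fastest possible.

\begin{theorem}\label{thm:main}
Let $T\in\mathcal B(\mathcal H)$ be of class \textup{(WN)} and have real
spectrum. Then, for every $n\geq1$,
\[
 \|\im T\|\leq18\,n\,s_n(T)
 \qquad\text{and}\qquad
 \|\im T\|\leq700\,n^2s_n(\im T).
\]
In particular, $T=T^*$ if $\liminf_n n\,s_n(T)=0$ or
$\liminf_n n^2s_n(\im T)=0$.
\end{theorem}

We say that the conjecture holds in a set of operators if every member of
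the set that is of class (WN) and has real spectrum is self-adjoint. The
ideals below are two-sided, and need not be closed or proper.

\begin{theorem}\label{thm:classification}
\textup{(a)} Let $\mathcal I$ and $\mathcal J$ be ideals of
$\mathcal B(\ell^2)$. The conjecture holds in
$\{T\in\mathcal I:\im T\in\mathcal J\}$ if and only if
$\diag(n^{-1})\notin\mathcal I$ or $\diag(n^{-2})\notin\mathcal J$.

\textup{(b)} The conjecture holds in a von Neumann algebra if and only if
the algebra is finite.
\end{theorem}

For the Schatten classes $\mathcal S_p$, this means that the conjecture is
true for $T\in\mathcal S_p$ exactly when $p\leq1$, and for
$\im T\in\mathcal S_p$ exactly when $p\leq1/2$.

Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}, and the
other two theorems in Section~\ref{sec:inequality}.

\section{A commutator identity and Proof of the first theorem}
\label{sec:example}

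For $\kappa\geq1$, define $K_\kappa$ on $L^2(0,1)$ by
\[
 (K_\kappa f)(x)=\int_x^1(x/y)^\kappa f(y)\,dy.
\]
The kernel is bounded by $1$ and vanishes for $x>y$. Hence $K_\kappa$ is a
nonzero Hilbert--Schmidt operator with $\|K_\kappa^m\|\leq1/(m-1)!$, and its
spectrum is $\{0\}$. In particular, $iK_\kappa$ is not self-adjoint.

\begin{lemma}\label{lem:identity}
Let $T=iK_\kappa$, and let $E$ be the positive rank-one operator with kernel
$(xy)^\kappa$. Then
\begin{equation}\label{eq:identity}
 (\im T)^2+\frac\kappa2[T^*,T]=\frac14E.
\end{equation}
\end{lemma}

\begin{proof}
Write $K=K_\kappa$. The operators $K^*K$, $KK^*$ and $K^2+K^{*2}$ have real
symmetric kernels. For $x<y$, these are, respectively,
\begin{align*}
 (xy)^{-\kappa}\int_0^xu^{2\kappa}\,du
   &=\frac{x\,(x/y)^\kappa}{2\kappa+1},\\
 (xy)^{\kappa}\int_y^1u^{-2\kappa}\,du
   &=\frac{y\,(x/y)^\kappa-(xy)^\kappa}{2\kappa-1},\\
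 \int_x^y(x/u)^\kappa(u/y)^\kappa\,du&=(y-x)(x/y)^\kappa.
\end{align*}
Comparing them, we obtain
\[
 K^2+K^{*2}=(2\kappa-1)KK^*-(2\kappa+1)K^*K+E,
\]
that is, $(K+K^*)^2+2\kappa[K^*,K]=E$. This is \eqref{eq:identity}, because
$\im T=(K+K^*)/2$ and $[T^*,T]=[K^*,K]$.
\end{proof}

Only the case $\kappa=1$ is needed below. Large values of $\kappa$ show
that, for every $\varepsilon>0$, the conjecture remains false under the
hypothesis $[T^*,T]\geq-\varepsilon(\im T)^2$, although it is true for
$\varepsilon=0$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We have $V=iK_1$, so \eqref{eq:defect} and Lemma~\ref{lem:identity} give
\[
 |V|^2-(\re V)^2=\tfrac14E\geq0.
\]
It remains to estimate the singular numbers. For $x<y$, the kernel of $VV^*$
is $x(1-y)$. This is the Green function of $-d^2/dx^2$ on $(0,1)$ with
Dirichlet boundary conditions, and so $s_n(V)=1/(\pi n)$.

The operator $B=\im V$ has kernel $\min(x,y)^2/(2xy)$. Hence
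\[
 \langle Bf,f\rangle
 =\int_0^1u\,\Bigl|\int_u^1\frac{f(y)}y\,dy\Bigr|^2du\geq0.
\]
Let $Bf=bf$, where $b>0$ and $f\neq0$, and put $g=K_1f$. Then $g(1)=0$,
$|g(x)|\leq\sqrt x\,\|f\|$, and
\[
 2b\,xf(x)=xg(x)+\int_0^xyf(y)\,dy.
\]
It follows that $f$ and $g$ are smooth on $(0,1]$. The definition of $g$
gives $xf=g-xg'$, and differentiation of the last display then gives
$b(xf)'=g$. Therefore
\[
 b\,xg''+g=0.
\]
The solutions of this equation are spanned by $\sqrt x\,J_1(2\sqrt{x/b})$
and $\sqrt x\,Y_1(2\sqrt{x/b})$, where $J_1$ and $Y_1$ are the Bessel
functions. The second solution has a nonzero limit at $0$, so $g$ is a
multiple of the first. Since $g$ determines $f$, the eigenvalue $b$ is
simple and $g\neq0$. The condition $g(1)=0$ now gives $J_1(2/\sqrt b)=0$.
The $n$th positive zero of $J_1$ exceeds that of $J_{1/2}$, which is $\pi n$;
see \cite[\S15.6]{Wa}. Thus $s_n(B)\leq4/(\pi n)^2$.
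\end{proof}

\section{A Lyapunov inequality and Proofs of the remaining theorems}
\label{sec:inequality}

Let $T=A+iB$, with $A$ and $B$ self-adjoint, and put
\[
 C=|T|^2-A^2=B^2+i[A,B].
\]
Then $T$ is of class (WN) exactly when $C\geq0$, and
\begin{equation}\label{eq:TB}
 i(T^*B-BT)=B^2+C.
\end{equation}

We need the classical solution formula for the Lyapunov equation. Suppose
that $T$ has real spectrum, and for $\delta>0$ put
\[
 \mathcal L_\delta(Z)=2\delta Z+i(TZ-ZT^*).
\]
The spectrum of $\delta I+iT$ lies in the open right half-plane. By
\cite[Theorem~9.2]{BR}, the equation $\mathcal L_\delta(Z)=R$ therefore has
exactly one solution, namely
$Z=\int_0^\infty e^{-2\delta t}e^{-itT}R\,e^{itT^*}dt$. Consequently,
\begin{equation}\label{eq:order}
 \mathcal L_\delta(Z)\geq0\quad\Longrightarrow\quad Z\geq0.
\end{equation}
Taking $R=I$, we obtain the positive invertible operator
\begin{equation}\label{eq:gramian}
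 G_\delta=\int_0^\infty e^{-2\delta t}e^{-itT}e^{itT^*}\,dt,
 \qquad \mathcal L_\delta(G_\delta)=I.
\end{equation}

In the next lemma we find the sign of an expression that is quadratic in
the solution of a Lyapunov equation by applying a Lyapunov operator to it.
This device is used in \cite[Lemma~2.1]{AKM}, for an equation with a
positive coefficient.

\begin{lemma}\label{lem:lyapunov}
Let $T=A+iB$ be of class \textup{(WN)} and have real spectrum. Then
$G_\delta^{-1}+B\geq0$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Write $G=G_\delta$ and put $Z=G+GBG$. By \eqref{eq:gramian},
\[
 iTG=I-2\delta G+iGT^*,\qquad -iGT^*=I-2\delta G-iTG.
\]
These relations and \eqref{eq:TB} give
\begin{align*}
 \mathcal L_{2\delta}(GBG)
 &=4\delta\,GBG+(iTG)BG+GB(-iGT^*)\\
 &=BG+GB+G(B^2+C)G.
\end{align*}
Since $\mathcal L_{2\delta}(G)=I+2\delta G$, we obtain
\[
 \mathcal L_{2\delta}(Z)=(I+BG)^*(I+BG)+GCG+2\delta G\geq0.
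\]
Now \eqref{eq:order} shows that $Z$ is positive, and hence so is
$G^{-1}ZG^{-1}=G^{-1}+B$.
\end{proof}

We use the lemma to replace $T$ by an operator with positive imaginary part.
Passing between solutions of a Riccati equation by adding an inverse Gramian
is familiar from control theory; see Willems \cite{Wi}. Here we also need to
control the spectrum and the singular numbers.

Two forms of the minimax principle will be used. If $\varepsilon>s_n(R)$,
then the spectral subspace of $|R|$ for $(\varepsilon,\infty)$ has dimension
less than $n$. If $X\geq0$ and $\langle Xx,x\rangle\leq c\|x\|^2$ on a closed
subspace of codimension less than $n$, where $c\geq0$, then $s_n(X)\leq c$.

\begin{theorem}\label{thm:reduction}
Let $T=A+iB$ be of class \textup{(WN)} and have real spectrum. There is a
positive operator $X\geq B$ such that $S=A+iX$ is of class \textup{(WN)},
has real spectrum, and satisfies
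\[
 |S|=|T|,\qquad s_n(X)\leq7s_n(B)\quad(n\geq1).
\]
\end{theorem}

\begin{proof}
Put $D_\delta=G_\delta^{-1}$. Multiplying $\mathcal L_\delta(G_\delta)=I$ by
$D_\delta$ on both sides, we get
\begin{equation}\label{eq:riccati}
 D_\delta^2+BD_\delta+D_\delta B+i[A,D_\delta]=2\delta D_\delta.
\end{equation}
As $\delta$ decreases to $0$, the operators $G_\delta$ increase. Hence the
operators $D_\delta$ decrease and converge strongly to some $D\geq0$. Put
$X=B+D$. Then $X\geq B$, and $X\geq0$ by Lemma~\ref{lem:lyapunov}.
Multiplication is strongly continuous on bounded sets, so
\eqref{eq:riccati} gives
\[
 X^2+i[A,X]=B^2+i[A,B].
\]
Thus $S^*S=T^*T$. Since $\re S=\re T$, the operator $S$ is of class (WN), and
\[
 (S^*-\lambda I)(S-\lambda I)=(T^*-\lambda I)(T-\lambda I)
 \qquad(\lambda\in\mathbb C).
\]
If $\im\lambda<0$, then $S-\lambda I$ is invertible because $X\geq0$. If
$\im\lambda>0$, then $S^*-\lambda I$ is invertible for the same reason. The
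right-hand side is invertible as well, and hence so is $S-\lambda I$.
Therefore $S$ has real spectrum.

\medskip

To estimate $s_n(X)$, let $x\in\mathcal H$ and put $x_t=e^{itT}x$ and
$f(t)=\|x_t\|^2$. By \eqref{eq:TB},
\[
 f'(t)=-2\langle Bx_t,x_t\rangle,\qquad
 f''(t)=2\langle(B^2+C)x_t,x_t\rangle\geq0,
\]
so $f$ is convex. For $v=D_\delta x$ we have
\[
 \langle x,v\rangle=\langle x_t,e^{itT^*}v\rangle,\qquad
 \int_0^\infty e^{-2\delta t}\|e^{itT^*}v\|^2dt
 =\langle G_\delta v,v\rangle=\langle x,v\rangle.
\]
Integrate the first identity over $[0,\tau]$ and apply the Cauchy--Schwarz
inequality. This gives
$\tau^2\langle D_\delta x,x\rangle\leq\int_0^\tau e^{2\delta t}f(t)\,dt$.
Letting $\delta\to0$ and using convexity, we obtain
\begin{equation}\label{eq:D-bound}
 \langle Dx,x\rangle\leq\frac{f(0)+f(\tau)}{2\tau}\qquad(\tau>0).
\end{equation}

Fix $\varepsilon>s_n(B)$, and let $k_\pm$ be the dimension of the spectral
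subspace of $\pm B$ for $(\varepsilon,\infty)$. Then $k_++k_-<n$. Put
$\tau=1/(4\varepsilon)$, and let $\mathcal M$ be the spectral subspace of
$|e^{i\tau T}|^2$ for $(2,\infty)$. If $0\neq x\in\mathcal M$, then
$f(\tau)>2f(0)$, and convexity gives
\[
 -2\langle Bx_\tau,x_\tau\rangle=f'(\tau)
 \geq\frac{f(\tau)-f(0)}\tau>2\varepsilon\|x_\tau\|^2.
\]
Thus $e^{i\tau T}\mathcal M$ meets the spectral subspace of $B$ for
$[-\varepsilon,\infty)$ only in $0$, and so $\dim\mathcal M\leq k_-$. If
$x\in\mathcal M^\perp$, then $f(\tau)\leq2f(0)$, and \eqref{eq:D-bound} gives
$\langle Dx,x\rangle\leq6\varepsilon\|x\|^2$. Finally,
$\langle Bx,x\rangle\leq\varepsilon\|x\|^2$ on a closed subspace of
codimension $k_+$. Hence $\langle Xx,x\rangle\leq7\varepsilon\|x\|^2$ on a
closed subspace of codimension less than $n$, and $s_n(X)\leq7\varepsilon$.
It remains to let $\varepsilon$ decrease to $s_n(B)$.
\end{proof}

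The next estimate does not use \eqref{eq:WN}. It is a quantitative relative
of the completeness theorems for compact dissipative operators in
\cite[Chapter~V]{GK}.

\begin{lemma}\label{lem:linear}
Let $S\in\mathcal B(\mathcal H)$ have real spectrum, and suppose that
$X=\im S\geq0$. Then $\|X\|\leq18\,n\,s_n(S)$ for every $n\geq1$.
\end{lemma}

\begin{proof}
By homogeneity, it suffices to show that $s_n(S)<1$ implies $\|X\|\leq18n$.
If $Sx=\lambda x$ with $x\neq0$, then $\lambda$ is real and
$\langle Xx,x\rangle=0$. Hence $Xx=0$ and $S^*x=\lambda x$. The closed span
of the eigenvectors therefore reduces $S$ and lies in $\ker X$. Passing to
its orthogonal complement, we may assume that $S$ has no eigenvalues.

Let $P$ be the spectral projection of $|S|$ for $(1,\infty)$, and let $k<n$
be its rank. We may assume that $k\geq1$, since otherwise $\|X\|\leq1$.
Choose an orthonormal basis $e_1,\dots,e_k$ of $\Ran P$ with
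$|S|e_j=a_je_j$. Put $S_0=S(I-P)$, so that $\|S_0\|\leq1$. For $|z|<1$, the
operator $I-zS$ is an injective finite-rank perturbation of the invertible
operator $I-zS_0$. It is therefore invertible, and so is
\[
 Q(z)=(I-zS_0)^{-1}(I-zS)=I-z(I-zS_0)^{-1}SP.
\]
This operator is the identity on $\ker P$. Hence its compression $Q_0(z)$ to
$\Ran P$ is invertible and, since $S_0P=0$,
\begin{equation}\label{eq:compression}
 Q_0(z)^{-1}=PQ(z)^{-1}|_{\Ran P}=P(I-zS)^{-1}|_{\Ran P}.
\end{equation}
The function $d(z)=\det Q_0(z)$ is holomorphic and has no zeros in the unit
disc. Moreover, $d(0)=1$ and $d'(0)=-\tr(PSP)$.

For $|z|\leq1/2$ we have $\|Q(z)e_j\|\leq1+a_j$. By Hadamard's inequality,
the harmonic function
\[
 u(z)=\sum_{j=1}^k\log(1+a_j)-\log|d(z)|
\]
is nonnegative for $|z|\leq1/2$. On the other hand,
\[
 \bigl|I-\tfrac i4S\bigr|^2=I+\tfrac12X+\tfrac1{16}|S|^2
 \geq I+\tfrac1{16}|S|^2.
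\]
Thus $R=(I-\frac i4S)^{-1}$ satisfies
$PRPR^*P\leq P(I+\frac1{16}|S|^2)^{-1}P$. Taking determinants on $\Ran P$
and using \eqref{eq:compression}, we get
\[
 |d(i/4)|^2\geq\prod_{j=1}^k\Bigl(1+\frac{a_j^2}{16}\Bigr)
 \geq17^{-k}\prod_{j=1}^k(1+a_j)^2.
\]
Hence $u(i/4)\leq\frac k2\log17\leq\frac32k$. Harnack's inequality in the
disc $|z|<1/2$ now gives
\[
 |\tr(PSP)|=|\nabla u(0)|\leq4u(0)\leq12\,u(i/4)\leq18k.
\]
It follows that $\|PXP\|\leq\tr(PXP)\leq18k$. We also have
$\|(I-P)X(I-P)\|\leq\|S_0\|\leq1$. Writing
$X=X^{1/2}PX^{1/2}+X^{1/2}(I-P)X^{1/2}$, we conclude that
$\|X\|\leq18k+1\leq18n$.
\end{proof}

For the second estimate we use a finite-rank version of the Liv\v{s}ic
characteristic function. The lower bound \eqref{eq:lower} below is a
half-plane form of the known square-root estimate for the means of a
singular inner function; compare Ahern \cite{A}. The upper bound comes from
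Lemma~\ref{lem:lyapunov}.

\begin{lemma}\label{lem:quadratic}
Let $S$ be of class \textup{(WN)} and have real spectrum, and suppose that
$X=\im S\geq0$. Then $\|X\|\leq100\,n^2s_n(X)$ for every $n\geq1$.
\end{lemma}

\begin{proof}
It suffices to show that $s_n(X)<1$ implies $\|X\|\leq100n^2$. Let $F$ be the
positive part of $X-I$, and put $k=\rank F$ and $q=\tr F$. Then
\[
 k<n,\qquad 0\leq X-F\leq I,\qquad \|X\|\leq1+q.
\]
We may assume that $q>0$. For $\lambda=t+iy$ with $y>0$, put
\[
 R=(S-\lambda I)^{-1},\qquad W(\lambda)=I-2iF^{1/2}RF^{1/2},
\]
and regard $W(\lambda)$ as an operator on the $k$-dimensional space
$\Ran F$. Since $R-R^*=2iR(yI-X)R^*$, we have
\begin{equation}\label{eq:W}
 W(\lambda)W(\lambda)^*=I+4F^{1/2}R\,(yI-X+F)\,R^*F^{1/2}.
\end{equation}
In particular, $W(\lambda)W(\lambda)^*\geq I$ for $y\geq1$. Hence
\[
 h(\lambda)=\log|\det W(\lambda+i)|^2
\]
is a nonnegative harmonic function in the upper half-plane.

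As $y\to\infty$, we have $W(iy)=I+2F/y+O(y^{-2})$, and so $yh(iy)\to4q$. The
Herglotz representation therefore takes the form
\[
 h(t+iy)=\int_{\mathbb R}\frac{4qy}{(t-r)^2+y^2}\,d\nu(r),
\]
where $\nu$ is a probability measure. The function $v/(1+v)$ is concave on
$[0,\infty)$ and does not exceed $1-e^{-v}$. By Jensen's inequality and
Tonelli's theorem,
\begin{equation}\label{eq:lower}
 \int_{\mathbb R}\bigl(1-e^{-h(t+4i)}\bigr)\,dt
 \geq\int_{\mathbb R}\frac{16q\,dt}{t^2+16+16q}
 =\frac{4\pi q}{\sqrt{1+q}}.
\end{equation}

\medskip

To bound the same integral from above, let $\lambda=t+5i$, and write
$W=W(\lambda)$ and
\[
 M=|S-\lambda I|^2=|S-tI|^2+25I-10X.
\]
Then $RR^*=M^{-1}$, and \eqref{eq:W} gives
$I\leq WW^*\leq I+20F^{1/2}M^{-1}F^{1/2}$. The inverse of the last operator
is $I-20F^{1/2}(M+20F)^{-1}F^{1/2}$. Since $F\geq X-I$ and $X\geq0$,
\[
 M+20F\geq|S-tI|^2+5I+10X\geq|S-tI|^2+I+2X=|S-(t-i)I|^2.
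\]
Consequently,
\[
 0\leq I-(WW^*)^{-1}\leq20F^{1/2}|S-(t-i)I|^{-2}F^{1/2}.
\]
Every matrix $Y$ with $0\leq Y\leq I$ satisfies $1-\det Y\leq\tr(I-Y)$.
Taking $Y=(WW^*)^{-1}$, we obtain
\begin{equation}\label{eq:pointwise}
 1-e^{-h(t+4i)}\leq20\tr\bigl(F^{1/2}|S-(t-i)I|^{-2}F^{1/2}\bigr).
\end{equation}

Now $i(S-(t-i)I)^{-1}=\int_0^\infty e^{-it\tau}e^{-\tau}e^{i\tau S}d\tau$.
Plancherel's theorem, applied to the adjoint of this formula, gives
\[
 \int_{\mathbb R}|S-(t-i)I|^{-2}\,dt=2\pi\Gamma,\qquad
 \Gamma=\int_0^\infty e^{-2\tau}e^{i\tau S}e^{-i\tau S^*}\,d\tau.
\]
Here $\Gamma$ is the operator $G_1$ of \eqref{eq:gramian} for $T=-S$.
Lemma~\ref{lem:lyapunov}, applied to $-S$, shows that
$\Gamma^{-1}\geq X\geq F$. Thus $\Gamma^{1/2}F\Gamma^{1/2}$ is a positive
contraction of rank $k$, and $\tr(F^{1/2}\Gamma F^{1/2})\leq k$. Integrating
\eqref{eq:pointwise} and comparing with \eqref{eq:lower}, we find that
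\[
 \frac{4\pi q}{\sqrt{1+q}}\leq40\pi k.
\]
Hence $q-1\leq q^2/(1+q)\leq100k^2$, and
$\|X\|\leq2+100(n-1)^2\leq100n^2$.
\end{proof}

Theorem~\ref{thm:main} follows by applying the last two lemmas to the
operator constructed in Theorem~\ref{thm:reduction}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $B=\im T$. Replacing $T$ by $-T$ if necessary, we may assume that
$\|B\|$ belongs to the spectrum of $B$. Let $X$ and $S$ be as in
Theorem~\ref{thm:reduction}. Then $\|B\|\leq\|X\|$ because $B\leq X$, and
$s_n(S)=s_n(T)$ because $|S|=|T|$. Lemmas~\ref{lem:linear}
and~\ref{lem:quadratic} give
\[
 \|B\|\leq18\,n\,s_n(T),\qquad
 \|B\|\leq100\,n^2s_n(X)\leq700\,n^2s_n(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
(a) By Calkin's theorem \cite{C}, an ideal of $\mathcal B(\ell^2)$ that
contains an operator $R$ also contains every compact operator $K$ with
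$s_n(K)=O(s_n(R))$. If $T$ is a counterexample with $T\in\mathcal I$ and
$\im T\in\mathcal J$, then Theorem~\ref{thm:main} shows that
$\diag(n^{-1})\in\mathcal I$ and $\diag(n^{-2})\in\mathcal J$. Conversely,
if both diagonal operators lie in these ideals, then by
Theorem~\ref{thm:example} a unitary copy of $V$ is such a counterexample.

(b) Let $\mathcal A$ be a finite von Neumann algebra, and let
$T=A+iB\in\mathcal A$ be of class (WN) with real spectrum. Then
$D_\delta=G_\delta^{-1}$ belongs to $\mathcal A$. Let $\varphi$ be a tracial
state on $\mathcal A$. Multiplying $\mathcal L_\delta(G_\delta)=I$ by
$D_\delta$ and applying $\varphi$, we get
\[
 0\leq\varphi(D_\delta)=2\delta-2\varphi(B)\qquad(\delta>0).
\]
Thus $\varphi(B)\leq0$, and the same argument for $-T$ gives $\varphi(B)=0$.
Hence $\varphi(D_\delta)=\varphi(D_\delta+B)=2\delta$. The operator
$D_\delta+B$ is positive by Lemma~\ref{lem:lyapunov}, and therefore
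\[
 \varphi(B^2)=\varphi\bigl(B(D_\delta+B)\bigr)-\varphi(BD_\delta)
 \leq4\delta\|B\|.
\]
Letting $\delta\to0$, we see that every tracial state vanishes at $B^2$.
Since the center-valued trace of $\mathcal A$ is faithful, $B=0$.

If $\mathcal A$ is not finite, it contains an isometry $U$ with $UU^*\neq I$.
The operators $U^j(I-UU^*)U^{*l}$, $j,l\geq0$, are nonzero matrix units, so
they define an injective $*$-homomorphism from the compact operators on
$L^2(0,1)$ into $\mathcal A$. The image of $V$ is of class (WN), has
spectrum $\{0\}$, and is not self-adjoint.
\end{proof}

\end{document}
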